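\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\begin{frontmatter}

\title{A short proof of Gaussian and bootstrap couplings for suprema of
empirical processes of increasing complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernozhukov, Chetverikov and Kato coupled the supremum of a non-centered
empirical process over a VC type class, and its multiplier and empirical
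bootstrap versions, with the supremum of a Gaussian process. We give a short
proof of their three theorems. Adding one Gumbel variable to a soft maximum
turns its distribution function into a Laplace transform. The Wasserstein cost
of exchanging a summand is then bounded by a Taylor expansion of $e^{-su}$ whose
remainder integrates in closed form. The proof uses no mollifiers, no
derivatives of the soft maximum, no interpolation, no Talagrand-type inequality
and no form of Strassen's theorem. It also gives somewhat more: the couplings
are explicit, the constants are absolute, and the growth conditions on the
complexity are removed.
\end{abstract}

\begin{keyword}
quantile coupling \sep empirical process \sep bootstrap \sep Gumbel distribution
\sep Lindeberg method
\MSC[2010] 60F17 \sep 62E17 \sep 62G20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Throughout, $X,X_1,\dots,X_n$ are i.i.d.\ with law $P$ on a measurable space
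$(S,\mathcal S)$, and $P_n$ is the empirical measure of $X_1^n=(X_1,\dots,X_n)$.
We are given a class $\mF$ of real measurable functions on $S$, all bounded in
absolute value by a measurable envelope $F$. The empirical, multiplier bootstrap
and empirical bootstrap processes are
\begin{gather*}
\bG_nf=\frac1{\sqrt n}\sum_{i=1}^n(f(X_i)-Pf),\\
\bG_n^ef=\frac1{\sqrt n}\sum_{i=1}^ne_i(f(X_i)-P_nf),\qquad
\bG_n^*f=\frac1{\sqrt n}\sum_{i=1}^n(N_i-1)f(X_i).
\end{gather*}
Here the $e_i$ are i.i.d.\ $N(0,1)$, the vector $(N_1,\dots,N_n)$ is multinomial
with $n$ trials and equal cell probabilities, and both are independent of the
data. Their Gaussian counterpart is the centered process $G_P$ with covariance
$\Cov(f(X),g(X))$. Under the assumptions of Section~\ref{sec:main}, Dudley's
theorem provides a version with bounded paths that are uniformly continuous in
the $L^2(P)$ semimetric, and we use that version.

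For a functional $B:\mF\to\R$, put
\begin{align*}
Z&=\sup_{f\in\mF}(B(f)+\bG_nf), & Z^G&=\sup_{f\in\mF}(B(f)+G_Pf),\\
Z^e&=\sup_{f\in\mF}(B(f)+\bG_n^ef), & Z^*&=\sup_{f\in\mF}(B(f)+\bG_n^*f).
\end{align*}
The problem is to place a copy of $Z^G$ close to each of $Z$, $Z^e$ and $Z^*$.
In the two bootstrap cases the copy must be independent of the data. As in
\cite{CCK16}, the probability space is a product of three factors, which carry
the data, the bootstrap weights, and a uniform variable $U_0$ on $[0,1]$.

Chernozhukov, Chetverikov and Kato \cite{CCK16} solved this problem with
non-asymptotic bounds, extending their work \cite{CCK14} on the centered case.
They compose a mollified indicator with a soft maximum, a device that goes back
to Chatterjee \cite{C05}. They compare expectations by the Slepian--Stein
interpolation of \cite{CCK17} and the Gaussian comparison of \cite{CCK15}, and
they obtain couplings from Strassen's theorem and its conditional version. Their
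reduction to a finite class uses the moment inequalities of \cite{BBLM05}, a
local maximal inequality, Talagrand's inequality and Gaussian concentration.

Later work on maxima of sums replaces the interpolation by versions of
Lindeberg's method \cite{S19,DZ20,K21,CCKK22}. Much sharper bounds over
rectangles are now available when the variances are bounded below
\cite{GZ26,CCKK26}, and Lindeberg's method also yields couplings of whole
processes, with polynomial dependence on the dimension \cite{CMU26}. All of
these arguments work with a smooth function of many variables and estimate its
partial derivatives.

The proof given here needs calculus in one variable only. It rests on three
observations.
\begin{enumerate}
\item If $\Gamma$ is a Gumbel variable, the distribution function of
$\log U+\Gamma$ is the Laplace transform of $U$ on a logarithmic scale. For
$U=\sum_je^{x_j}$, adding one random vector to $x$ multiplies $U$ by a convex
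combination of exponentials. The cost of a Lindeberg step is therefore
controlled by a scalar Taylor expansion and Jensen's inequality.
\item The resulting bound is in the $1$-Wasserstein distance on the line. The
quantile coupling attains this distance, and it can be carried out conditionally
on the data at no extra cost.
\item One may use a net of polynomially small mesh. The discretization error can
then be bounded by a sum of absolute values, with no cancellation, and one
symmetrization argument treats all three processes.
\end{enumerate}
Apart from the definition of the quantile coupling, the only results quoted are
Dudley's entropy bound and, for the bootstraps, Bernstein's inequality.

Several ingredients are known. The Gumbel identity is standard for disordered
systems \cite{DS88,Cao17} and in machine learning \cite{HJ12}; a Gumbel
representation of softmax weights serves a different purpose in \cite{GZ26}. The
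optimality of quantile couplings for convex costs is classical \cite{CSS76}.
Lemma~\ref{lem:sym} is the double sample argument of Vapnik and Chervonenkis
\cite{VC71}, with an offset as in \cite{LRS15}. The overall plan of
discretizing, softening the maximum and comparing is that of \cite{CCK14,CCK16}.
The step we have not found elsewhere is the Laplace transform proof of
Theorem~\ref{thm:fin} and its use to construct the couplings.

Section~\ref{sec:main} states the coupling theorems, and Section~\ref{sec:aux}
states the finite-dimensional comparisons behind them. These are proved in
Sections~\ref{sec:proofs} and~\ref{sec:proofsaux}, respectively.
Section~\ref{sec:tools} lists the textbook facts that we quote.

\subsection{Notation}

We write $Qf=\int f\,dQ$, $\|f\|_{Q,k}=(Q|f|^k)^{1/k}$ and
$e_Q(f,g)=\|f-g\|_{Q,2}$. The least number of closed $e_Q$-balls of radius
$\eps$ that cover $\mF$ is $N(\mF,e_Q,\eps)$. The letter $C$ stands for absolute
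constants, $x\lesssim y$ means $x\le Cy$, and $x_+=x\vee0$. For $x\in\R^p$ let
\[
L(x)=\log\sum_{j=1}^pe^{x_j},\qquad\text{so that}\quad
0\le L(x)-\max_jx_j\le\log p .
\]
The variable $\Gamma$ has the Gumbel law $\bP(\Gamma\le t)=\exp(-e^{-t})$, so
$\bE e^{|\Gamma|/2}<\infty$. We take $\Gamma$ and $G_P$ on an auxiliary space,
independent of each other and of everything else.

A real random variable $V$ has distribution function $H_V$ and quantile function
$Q_V(u)=\inf\{t:H_V(t)\ge u\}$. For $r\ge0$ define
\[
d_r(V,W)=\int_0^1\big(|Q_V(u)-Q_W(u)|-r\big)_+\,du .
\]
Thus $d_0$ is the $1$-Wasserstein distance between the two laws, and clearly
\begin{equation}\label{eq:triangle}
d_{r+r'}(V,W)\le d_r(V,V')+d_{r'}(V',W).
\end{equation}

\section{Main results}\label{sec:main}

We work under the hypotheses of \cite{CCK16}.

\begin{definition}[VC type class]
The class $\mF$ is VC type with envelope $F$ and constants $A,v$ if
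$N(\mF,e_Q,\eps\|F\|_{Q,2})\le(A/\eps)^v$ for each $\eps\in(0,1]$ and each
finitely supported probability measure $Q$.
\end{definition}

\begin{enumerate}
\item[(A)] Some countable $\mG\subset\mF$ has the following property: each
$f\in\mF$ is the pointwise limit of a sequence $g_m\in\mG$ along which
$B(g_m)\to B(f)$.
\item[(B)] $\mF$ is VC type with envelope $F$ and constants $A\ge e$, $v\ge1$.
\item[(C)] For some $b\ge\sigma>0$ and $4\le q<\infty$, we have
$\|F\|_{P,q}\le b$ and $P|f|^k\le\sigma^2b^{k-2}$ for all $f\in\mF$ and
$k=2,3,4$.
\end{enumerate}

For $\eta>0$, let $N_B(\eta)$ be the least size of a subset of $B(\mF)$ that
comes strictly within $\eta$ of every point of $B(\mF)$, and set
\[
K_n=\log N_B(\eta)+v\big(\log n\vee\log(Ab/\sigma)\big).
\]
We assume that $B$ is bounded, since otherwise $K_n=\infty$ and there is nothing
to prove.

\begin{theorem}[Empirical process]\label{thm:emp}
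Under (A)--(C), there is a random variable $\tilde Z$ with the law of $Z^G$ such
that, for all $\eta>0$ and $\gamma\in(0,1)$,
\[
\bP\{|Z-\tilde Z|>C(\eta+\delta_n^{(1)})\}\le C(\gamma+n^{-1}),
\]
where
\[
\delta_n^{(1)}=\frac{bK_n}{\gamma^{1/q}n^{1/2-1/q}}
+\frac{(b\sigma^2K_n^2)^{1/3}}{\gamma^{1/3}n^{1/6}}.
\]
\end{theorem}

\begin{theorem}[Multiplier bootstrap]\label{thm:mb}
Under (A)--(C), there is a random variable $\tilde Z^e$, whose conditional law
given $X_1^n$ is the law of $Z^G$, such that, for all $\eta>0$ and
$\gamma\in(0,1)$,
\[
\bP\{|Z^e-\tilde Z^e|>C(\eta+\delta_n^{(2)})\}\le C(\gamma+n^{-1}),
\]
where
\[
\delta_n^{(2)}=\frac{bK_n}{\gamma^{1/2+1/q}n^{1/2-1/q}}
+\frac{(b\sigma K_n^{3/2})^{1/2}}{\gamma^{1/2}n^{1/4}}.
\]
\end{theorem}

\begin{theorem}[Empirical bootstrap]\label{thm:eb}
Under (A)--(C), there is a random variable $\tilde Z^*$, whose conditional law
given $X_1^n$ is the law of $Z^G$, such that, for all $\eta>0$ and
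$\gamma\in(0,1)$,
\[
\bP\{|Z^*-\tilde Z^*|>C(\eta+\delta_n^{(3)})\}\le C(\gamma+n^{-1}),
\]
where
\[
\delta_n^{(3)}=\delta_n^{(2)}+\frac{(b\sigma^2K_n^2)^{1/3}}{\gamma^{1/3}n^{1/6}}.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{CCK16}]
These statements contain Theorems 2.1--2.3 of \cite{CCK16}. There the constants
depend on $q$, the coupling depends on $\gamma$ and $\eta$, and it is assumed
that $K_n^3\le n$ (or $K_n\le n$ for the multiplier bootstrap). The rate
$\delta_n^{(1)}$ is the same. In the two bootstrap rates, \cite{CCK16} has the
smaller factor $\gamma^{1+1/q}$ in place of our $\gamma^{1/2+1/q}$ and
$\gamma^{1/2}$.
\end{remark}

\section{Auxiliary results for discretized processes}\label{sec:aux}

For a random vector $\xi$ in $\R^p$, define
\[
T(\xi)=\max_{1\le j\le p}\bE\,\omega(\xi_j),\qquad \omega(x)=|x|^3e^{2|x|}.
\]
The maximum is outside the expectation. If the coordinates of $\zeta$ are
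centered Gaussian with standard deviations at most $s\le1$, then by scaling
\begin{equation}\label{eq:TG}
T(\zeta)\lesssim s^3 .
\end{equation}

\begin{theorem}\label{thm:fin}
Let $\xi,\zeta$ be centered random vectors in $\R^p$ with
$T(\xi),T(\zeta)<\infty$, and let
$\Delta=\max_{j,k}|\bE\xi_j\xi_k-\bE\zeta_j\zeta_k|$. Let $S_\xi$ and $S_\zeta$
be sums of $m$ independent copies of $\xi$ and of $\zeta$. Then, for every
$a\in\R^p$,
\[
d_0\big(L(a+S_\xi)+\Gamma,\ L(a+S_\zeta)+\Gamma\big)
\le m\big\{\Delta+\tfrac32T(\xi)+\tfrac32T(\zeta)\big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $Y\sim N(0,\Sigma)$ and $Y'\sim N(0,\Sigma')$ in $\R^p$. Then, for every
$a\in\R^p$,
\[
d_0\big(L(a+Y)+\Gamma,\ L(a+Y')+\Gamma\big)
\le\max_{j,k}|\Sigma_{jk}-\Sigma'_{jk}|.
\]
\end{theorem}

Neither bound involves $p$. Theorem 3.1 of \cite{CCK16}, an auxiliary result
there, also allows summands with different laws. We neither need nor reprove
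that extension.

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

Write $K=K_n$, and note that $K\ge1\vee\log n$ and $v\log(CAn^2)\lesssim K$. By
(A), dominated convergence and the continuity of $G_P$, all four suprema may be
taken over the countable class $\mG$.

\subsection{Proof of Theorem \ref{thm:emp}}

We use two lemmas. The first is the optimality of the quantile coupling.

\begin{lemma}\label{lem:quantile}
For real random variables $V,W$ on a common space and $r\ge0$,
\[
d_r(V,W)\le\bE(|V-W|-r)_+,\qquad d_0(V,W)=\int_\R|H_V(t)-H_W(t)|\,dt .
\]
\end{lemma}

\begin{proof}
We have
\[
\bE(W-V-r)_+=\int\bP(V\le t,\,W>t+r)\,dt\ge\int\big(H_V(t)-H_W(t+r)\big)_+dt .
\]
Equality holds for the pair $(Q_V(U),Q_W(U))$ with $U$ uniform, because the
event is then $\{H_W(t+r)<U\le H_V(t)\}$. Add the same relations with $V$ and
$W$ interchanged.
\end{proof}

The second controls the discretization error. Call nonnegative random weights
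$w_1,\dots,w_n$ \emph{admissible} if they are independent of $X_1^n$ and
\begin{equation}\label{eq:W}
\bE\exp\Big(\frac18\sum_iw_ia_i\Big)\le\exp\Big(\frac12\sum_ia_i\Big)
\quad\text{for all }a\in[0,1]^n .
\end{equation}
By Jensen's inequality this implies $\bE w_i\le4$. Theorem~\ref{thm:emp} needs
only $w_i\equiv1$; other weights will serve for the bootstraps.

\begin{lemma}\label{lem:sym}
Let $\mH$ be a countable class of measurable functions $h:S\to[0,1]$ with
$Ph\le1/n$. Suppose that, for all $x_1,\dots,x_{2n}\in S$, the set
$\{(h(x_i))_{i\le2n}:h\in\mH\}$ is covered by $M$ axis-parallel cubes of side
$1/n$. For admissible weights, $\Xi=\sup_{h\in\mH}\sum_iw_ih(X_i)$ satisfies
$\bE e^{\Xi/8}\le e^3M$.
\end{lemma}

\begin{proof}
Let $X_1',\dots,X_n'$ be a second, independent sample. Since
$\sum_i\bE h(X_i')\le1$, Jensen's inequality gives
\[
\bE e^{\Xi/8}\le e^{3/2}\,\bE\sup_{h\in\mH}
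\exp\sum_i\Big(\frac18w_ih(X_i)-\frac32h(X_i')\Big).
\]
The right side is unchanged if each pair $(X_i,X_i')$ is swapped according to an
independent fair coin. Condition on the two samples before the swaps. The upper
corners of the cubes, capped at $1$, give at most $M$ arrays
$(a_i,a_i')_{i\le n}\in[0,1]^{2n}$, and for each $h$ one of them exceeds
$(h(X_i),h(X_i'))_{i\le n}$ by between $0$ and $1/n$ in every coordinate.

Replacing $h$ by its array costs a factor of at most $e^{3/2}$. Bound the
supremum by the sum over arrays, and integrate first over the weights, using
\eqref{eq:W}, and then over the coins. Each array contributes at most
\[
\prod_i\frac{e^{(a_i-3a_i')/2}+e^{(a_i'-3a_i)/2}}2
=\prod_ie^{-(a_i+a_i')/2}\cosh(a_i-a_i')\le1,
\]
since $\cosh t\le e^{t^2/2}$ and $(a_i-a_i')^2\le a_i+a_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emp}]
Fix $\eta$ and $\gamma$, and set
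\[
\tau=b(n/\gamma)^{1/q},\qquad \bar f=f1\{F\le\tau\},\qquad F_\tau=F1\{F>\tau\}.
\]
Let $\delta$ be any number with $\delta\ge K\tau/\sqrt n$; this lower bound is
the first term of $\delta_n^{(1)}$. Put $\beta=K/\delta$ and
$\theta=\beta/\sqrt n$. Then
\begin{equation}\label{eq:par}
\sigma\le b\le\tau\le\frac1\theta,\qquad \frac1\beta\le\delta,\qquad
PF_\tau^k\le b^q\tau^{k-q}=\frac{\gamma\tau^k}n\quad(k=1,2).
\end{equation}

\medskip
{\bf Step 1} (the net). For $0<t\le b$, a subset of $\mF$ with pairwise
$e_P$-distances greater than $t$ has at most $(4Ab/t)^v$ elements. Indeed, by the
law of large numbers, any finite such set is also $t$-separated for some
empirical measure $Q$ with $\|F\|_{Q,2}\le2b$, and (B) applies with
$\eps=t/(4b)$.

Hence $\mG$ splits into $p\le N_B(\eta)(8An^2)^v\le e^{CK}$ nonempty cells, each
of $e_P$-diameter at most $b/n^2$, on which $B$ varies by at most $2\eta$. Pick
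one function from each cell, call these $f_1,\dots,f_p$, and let $\pi f$ be the
one in the cell of $f$. Define
\begin{align*}
\beta V&=L\big(\beta(B(f_j)+\bG_n\bar f_j)_{j\le p}\big)+\Gamma,\\
\beta V^G&=L\big(\beta(B(f_j)+G_Pf_j)_{j\le p}\big)+\Gamma .
\end{align*}

\medskip
{\bf Step 2} ($Z$ is close to $V$). We show that, with $r=2\eta+C_0\delta$ and
$C_0$ a large absolute constant,
\begin{equation}\label{eq:ZV}
\bE(|Z-V|-r)_+\lesssim(\gamma+n^{-1})\delta .
\end{equation}
We use only that $\bG_n$ is linear and that, for some admissible weights (here
$w_i\equiv1$) and all integrable $g$,
\begin{equation}\label{eq:crude}
\sqrt n\,|\bG_ng|\le\sum_iw_i|g(X_i)|+nP|g| .
\end{equation}

For $f\in\mG$ let $h_f=|f-\pi f|1\{F\le\tau\}/(2\tau)$. Then $0\le h_f\le1$ and
$Ph_f\le1/n$. Given $2n$ points, all $h_f$ vanish at those where $F>\tau$. If
any points remain, let $Q$ be uniform on them, so that $\|F\|_{Q,2}\le\tau$. By
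(B) with $\eps=1/(2n^2)$, there are at most $(2An^2)^v$ functions that
approximate every $f$ within $\sqrt{2n}\,\eps\tau\le\tau/n$ at each remaining
point. So Lemma~\ref{lem:sym} applies to $\{h_f\}$ with
$M\le p(2An^2)^v\le e^{CK}$.

We have $|f-\overline{\pi f}|\le2\tau h_f+F_\tau$. Thus \eqref{eq:crude} and
$\theta\le1/\tau$ give
\begin{align*}
\beta|Z-V|&\le2\beta\eta+\beta\sup_{f\in\mG}|\bG_n(f-\overline{\pi f})|
+\log p+|\Gamma|\\
&\le2\beta\eta+R+R',
\end{align*}
where
\[
R=2\Xi+2+\log p+|\Gamma|,\qquad
R'=\frac1\tau\Big(\sum_iw_iF_\tau(X_i)+nPF_\tau\Big).
\]
By \eqref{eq:par}, $\bE R'\le5\gamma$. By Lemma~\ref{lem:sym},
$\bE e^{R/16}\le e^{CK}$. Since $x_+\le16e^{x/16}$, for large $C_0$ we get
\begin{equation}\label{eq:R}
\bE(R-C_0K)_+\le16e^{-K}\le16/n .
\end{equation}
Dividing by $\beta=K/\delta$ proves \eqref{eq:ZV}.

\medskip
{\bf Step 3} ($Z^G$ is close to $V^G$). In the same way,
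\[
|Z^G-V^G|\le2\eta+\sup_{f\in\mG}|G_Pf-G_P\pi f|+R/\beta .
\]
By Lemma~\ref{lem:dudley} and Step 1, the supremum has expectation at most
\[
C\int_0^{b/n^2}\sqrt{v\log(4Ab/t)}\,dt\lesssim\frac{b\sqrt K}{n^2}\le\frac\delta n .
\]
Together with \eqref{eq:R}, this gives
\begin{equation}\label{eq:ZGVG}
\bE(|Z^G-V^G|-r)_+\lesssim\delta/n .
\end{equation}

\medskip
{\bf Step 4} (comparison of $V$ and $V^G$). Let
$\Sigma_{jk}=\Cov(f_j(X),f_k(X))$ and
$\bar\Sigma_{jk}=\Cov(\bar f_j(X),\bar f_k(X))$. By \eqref{eq:par},
\begin{equation}\label{eq:cov}
|\bar\Sigma_{jk}-\Sigma_{jk}|\le PF_\tau^2+2bPF_\tau\le3\gamma\tau^2/n .
\end{equation}
Apply Theorem~\ref{thm:fin} with $m=n$ and
\[
a_j=\beta B(f_j),\qquad \xi_j=\theta(\bar f_j(X)-P\bar f_j),\qquad
\zeta_j=\theta G_Pf_j .
\]
We have $\Delta\le3\gamma/n$ by \eqref{eq:cov}. As $|\xi_j|\le2$, assumption (C)
gives $T(\xi)\lesssim\theta^3\sigma^2b$. By \eqref{eq:TG},
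$T(\zeta)\lesssim\theta^3\sigma^3\le\theta^3\sigma^2b$. Now take
$\delta=\delta_n^{(1)}$. Then
\begin{equation}\label{eq:VVG}
d_0(V,V^G)\lesssim\frac{\gamma+n\theta^3\sigma^2b}\beta
=\frac\gamma\beta+\frac{b\sigma^2K^2}{\delta^2\sqrt n}\le2\gamma\delta .
\end{equation}

\medskip
{\bf Step 5} (the coupling). Lemma~\ref{lem:transform} gives a uniform variable
$U$ with $Z=Q_Z(U)$ almost surely. Set $\tilde Z=Q_{Z^G}(U)$, which does not
depend on $\eta$ or $\gamma$. By \eqref{eq:triangle},
\[
\bE(|Z-\tilde Z|-2r)_+=d_{2r}(Z,Z^G)\le d_r(Z,V)+d_0(V,V^G)+d_r(V^G,Z^G).
\]
By Lemma~\ref{lem:quantile}, \eqref{eq:ZV}, \eqref{eq:ZGVG} and \eqref{eq:VVG},
the right side is at most $C(\gamma+n^{-1})\delta$. Markov's inequality gives
$\bP(|Z-\tilde Z|>2r+\delta)\lesssim\gamma+n^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mb}}

Keep the notation above, now with $\delta=\delta_n^{(2)}\ge K\tau/\sqrt n$.
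Define $V^e$ as $V$, with $\bG_n^e$ in place of $\bG_n$. Write $d_r^X$ for $d_r$
computed from conditional laws given $X_1^n$.

\medskip
{\bf Step 1} (weights). We have
$\sqrt n\,\bG_n^eg=\sum_i(e_i-n^{-1}\sum_ke_k)g(X_i)$, so \eqref{eq:crude} holds
for $\bG_n^e$ with $w_i=|e_i|+n^{-1}\sum_k|e_k|$. If $\bar a$ is the average of
the $a_i$, then $\sum_iw_ia_i=\sum_i|e_i|(a_i+\bar a)$. Also
$\bE e^{t|e_1|}\le(\bE e^{|e_1|})^t\le e^{2t}$ for $t\in[0,1]$. Hence
\eqref{eq:W} holds, and so does \eqref{eq:ZV} for the pair $(Z^e,V^e)$.

\medskip
{\bf Step 2} (comparison). Let $\hat\Sigma$ be the covariance matrix of
$(\bar f_j)_{j\le p}$ under $P_n$, and let
$D=\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|$. With $g_j=\bar f_j-P\bar f_j$,
\[
\hat\Sigma_{jk}-\bar\Sigma_{jk}=(P_n-P)(g_jg_k)-(P_ng_j)(P_ng_k).
\]
Here $|g_j|\le2\tau$ and $P(g_jg_k)^2\le16\sigma^2b^2$.
Lemma~\ref{lem:bernstein} bounds the expected maximum of the first term in
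absolute value by $C(b\sigma\sqrt{K/n}+\tau^2K/n)$. It also gives
$\bE\max_j(P_ng_j)^2\lesssim\tau^2K/n$ when $K\le n$, and this bound is trivial
when $K>n$. Together with \eqref{eq:cov}, we obtain
\begin{equation}\label{eq:D}
\beta\,\bE D\lesssim\frac1\delta\Big(\frac{b\sigma K^{3/2}}{\sqrt n}
+\frac{\tau^2K^2}n\Big)\le\gamma\delta
\qquad\text{whenever }\delta\ge\delta_n^{(2)}.
\end{equation}
Given the data, $(\bG_n^e\bar f_j)_{j\le p}\sim N(0,\hat\Sigma)$. So
Theorem~\ref{thm:gauss} gives $d_0^X(V^e,V^G)\le\beta D$, and therefore
$\bE\,d_0^X(V^e,V^G)\lesssim\gamma\delta$.

\medskip
{\bf Step 3} (the coupling). For each fixed value of $X_1^n$, apply
Lemma~\ref{lem:transform} to $Z^e$ and its conditional distribution function,
which is jointly measurable by Fubini's theorem. The resulting $U$ is
conditionally uniform, so $\tilde Z^e=Q_{Z^G}(U)$ has the required conditional
law. Moreover,
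\begin{align*}
\bE(|Z^e-\tilde Z^e|-2r)_+&=\bE\,d_{2r}^X(Z^e,Z^G)\\
&\le\bE\,d_r^X(Z^e,V^e)+\bE\,d_0^X(V^e,V^G)+d_r(V^G,Z^G).
\end{align*}
This is at most $C(\gamma+n^{-1})\delta$, by Lemma~\ref{lem:quantile} (applied
conditionally for the first term), Steps 1 and 2, and \eqref{eq:ZGVG}. Markov's
inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:eb}}

Take $\delta=\delta_n^{(3)}$, and define $V^*$ as $V$, with $\bG_n^*$ in place of
$\bG_n$.

\medskip
{\bf Step 1} (weights). The bound \eqref{eq:crude} holds for $\bG_n^*$ with
$w_i=N_i+1$. These weights are admissible, because for $a\in[0,1]^n$
\[
\bE e^{\sum_iN_ia_i/8}=\Big(\frac1n\sum_ie^{a_i/8}\Big)^n
\le e^{\sum_i(e^{a_i/8}-1)}\le e^{\sum_ia_i/4}.
\]
So \eqref{eq:ZV} holds for the pair $(Z^*,V^*)$.

\medskip
{\bf Step 2} (comparison). Given the data, $\beta(\bG_n^*\bar f_j)_{j\le p}$ is
distributed as a sum of $n$ independent copies of
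$\xi=\theta(\bar f_j(X^*)-P_n\bar f_j)_{j\le p}$, where $X^*\sim P_n$. Again
$|\xi_j|\le2$. Theorem~\ref{thm:fin}, applied conditionally with the same $a$
and $\zeta$ as before, gives
\[
d_0^X(V^*,V^G)\lesssim\beta D
+\frac{\beta^2}{\sqrt n}\Big(\max_jP_n|\bar f_j|^3+\sigma^3\Big).
\]
Since $P\bar f_j^6\le\tau^3\sigma^2b$, Lemma~\ref{lem:bernstein} and
$2\sqrt{xy}\le x+y$ yield
$\bE\max_jP_n|\bar f_j|^3\lesssim\sigma^2b+\tau^3K/n$. Using
$\beta\tau\le\sqrt n$ and \eqref{eq:D}, we conclude that
\[
\bE\,d_0^X(V^*,V^G)\lesssim\gamma\delta+\frac{b\sigma^2K^2}{\delta^2\sqrt n}
+\frac{\tau^2K^2}{\delta n}\le3\gamma\delta .
\]
Step 3 of the proof of Theorem~\ref{thm:mb} now applies to $Z^*$ without change.
\qed

\section{Proofs for Section \ref{sec:aux}}\label{sec:proofsaux}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
{\bf Step 1} (reduction to one summand). If $U>0$ is independent of $\Gamma$,
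then $\bP(\log U+\Gamma\le t)=\bE\exp(-e^{-t}U)$. By Lemma~\ref{lem:quantile}
and the substitution $s=e^{-t}$,
\[
d_0(\log U+\Gamma,\log U'+\Gamma)
=\int_0^\infty\big|\bE e^{-sU}-\bE e^{-sU'}\big|\,\frac{ds}s=:\ell(U,U').
\]
Exchange the $m$ copies of $\xi$ for independent copies of $\zeta$, one at a
time. Each exchange compares $\sum_je^{Y_j+\xi_j}$ with $\sum_je^{Y_j+\zeta_j}$,
where $Y$ is independent of $\xi$ and $\zeta$. After moving the expectation over
$Y$ outside the absolute value, we may regard $Y$ as fixed. Since
$\ell(cU,cU')=\ell(U,U')$ for $c>0$, we may also divide by $\sum_je^{Y_j}$. It is
therefore enough to prove
\begin{equation}\label{eq:onestep}
\ell(U,U')\le\Delta+\tfrac32T(\xi)+\tfrac32T(\zeta)
\end{equation}
for $U=\sum_j\lambda_je^{\xi_j}$ and $U'=\sum_j\lambda_je^{\zeta_j}$, where
$\lambda$ is an arbitrary probability vector.

\medskip
{\bf Step 2} (expansion at $u=1$). For $s,u>0$, write
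\[
e^{-su}=e^{-s}\big\{1-s(u-1)+\tfrac12s^2(u-1)^2\big\}+R_s(u).
\]
The third derivative of $u\mapsto e^{-su}$ is negative, so $R_s(u)$ has the sign
of $1-u$ for every $s$. Frullani's integral
$\int_0^\infty(e^{-su}-e^{-s})\,ds/s=-\log u$ then gives
\[
\int_0^\infty|R_s(u)|\,\frac{ds}s
=\big|\log u-(u-1)+\tfrac12(u-1)^2\big|=:\rho(u).
\]
Consequently
\begin{equation}\label{eq:ell}
\begin{split}
\ell(U,U')\le{}&|\bE U-\bE U'|+\tfrac12\big|\bE(U-1)^2-\bE(U'-1)^2\big|\\
&+\bE\rho(U)+\bE\rho(U').
\end{split}
\end{equation}

\medskip
{\bf Step 3} (moments). The function $\rho$ is convex, because
$\rho'(u)=(u-1)|u-1|/u$ and $\rho''(u)=|1-u^{-2}|$. Also
$\rho(e^x)=|\int_0^x(e^y-1)^2dy|\le\omega(x)/3$. By Jensen's inequality,
\[
\bE\rho(U)\le\sum_j\lambda_j\bE\rho(e^{\xi_j})\le T(\xi)/3 .
\]
Next, $|e^x-1-x-x^2/2|\le\omega(x)/6$, and
\begin{align*}
|(e^x-1)(e^y-1)-xy|&\le|e^x-1-x|\,|e^y-1|+|x|\,|e^y-1-y|\\
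&\le\omega(|x|\vee|y|)\le\omega(x)+\omega(y).
\end{align*}
Since $U-1=\sum_j\lambda_j(e^{\xi_j}-1)$ and $\xi$ is centered, it follows that
\begin{gather*}
\Big|\bE(U-1)-\frac12\sum_j\lambda_j\bE\xi_j^2\Big|\le T(\xi)/6,\\
\Big|\bE(U-1)^2-\sum_{j,k}\lambda_j\lambda_k\bE\xi_j\xi_k\Big|\le2T(\xi).
\end{gather*}
The same three bounds hold for $U'$ and $\zeta$. Inserting them in
\eqref{eq:ell} gives \eqref{eq:onestep}, as $\frac16+1+\frac13=\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Apply Theorem~\ref{thm:fin} with $\xi=Y/\sqrt m$ and $\zeta=Y'/\sqrt m$, and let
$m\to\infty$. The sums have the laws of $Y$ and $Y'$, and
$m\Delta=\max_{j,k}|\Sigma_{jk}-\Sigma'_{jk}|$. By \eqref{eq:TG},
$m\{T(\xi)+T(\zeta)\}\to0$.
\end{proof}

\section{Some technical tools}\label{sec:tools}

\begin{lemma}[Distributional transform]\label{lem:transform}
Let $U_0$ be uniform on $[0,1]$ and independent of a real random variable $V$.
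Then $U=H_V(V-)+U_0\{H_V(V)-H_V(V-)\}$ is uniform on $[0,1]$, and $V=Q_V(U)$
almost surely.
\end{lemma}
\begin{proof}
This is Proposition 2.1 of \cite{R09}.
\end{proof}

\begin{lemma}[Dudley's entropy bound]\label{lem:dudley}
Let $G$ be a centered Gaussian process on a countable semimetric space $(I,d)$,
with $\bE(G_x-G_y)^2\le d(x,y)^2$. Let $m(t)$ be the largest number of points of
$I$ with pairwise distances greater than $t$. Then, for $\eps>0$,
\[
\bE\sup_{d(x,y)\le\eps}|G_x-G_y|\lesssim\int_0^\eps\sqrt{1+\log m(t)}\,dt .
\]
\end{lemma}
\begin{proof}
This is Corollary 2.2.8 of \cite{VW96}.
\end{proof}

\begin{lemma}[Bernstein's inequality for a finite maximum]\label{lem:bernstein}
If $g_1,\dots,g_M$ are measurable, $|g_l|\le\kappa$ and $Pg_l^2\le s^2$, then
\[
\Big(\bE\max_{l\le M}|P_ng_l-Pg_l|^2\Big)^{1/2}
\lesssim s\sqrt{\frac{\log2M}n}+\frac{\kappa\log2M}n .
\]
\end{lemma}
\begin{proof}
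Combine Lemmas 2.2.9 and 2.2.10 of \cite{VW96}.
\end{proof}

\end{document}
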